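# Scaling for Mixtures of Hard Multipoles of Arbitrary Rank and Size in the Mean Spherical Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean spherical approximation (MSA) is solved in terms of scaling matrices for hard spheres of arbitrary diameters carrying point multipoles of arbitrary rank and symmetry. The excess entropy is

$$\Delta S=-\frac{k_BV}{12\pi}\Big[\sum_\chi \operatorname{tr}\Gamma_\chi^3-\operatorname{tr}\Gamma_{HS}^3\Big],$$

where $\Gamma_\chi$ is an explicit finite matrix for each helicity $\chi$. The free energy is a convex function of finitely many energy parameters. A physical solution exists exactly when this function attains its minimum, and any minimizer yields that solution explicitly. The minimum is attained at weak coupling for every mixture, and at every coupling for a class of ion–dipole–quadrupole mixtures.

## I. Introduction

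Much of the usefulness of the MSA comes from the form of its entropy. For ions in a continuum it is $-k_BV\Gamma^3/3\pi$, with a single screening parameter $\Gamma$ [2]. For dipoles, Wertheim's solution [3] gives a sum of cubes, one for each helicity. Blum [1] obtained compact thermodynamic formulas for ions and dipoles of equal diameter. He also proposed that the entropy is in general an algebraic function of one scaling matrix for each helicity.

Ions and dipoles of unequal sizes were treated by Blum and Wei and by Golovko and Protsykevich [5], and more recently by Simonin and Høye [6]. For higher multipoles, Blum [4] reduced the MSA to algebraic equations. Carnie, Chan and Walker [7] studied ions in a dipole–quadrupole solvent. Høye and Stell [8] expressed the thermodynamics in terms of a solution, once one is known. To my knowledge, beyond dipoles there has been no explicit scaling functional, no finite variational principle selecting the physical root, and no proof that such a root exists.

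This paper establishes the following.

1. For all ranks and diameters, the entropy is a sum of traces of cubes of explicit matrices.
2. The resulting free energy is convex, and its stationary points give the physical solution and no other root (Theorem 1).
3. The physical solution exists at weak coupling. It exists at all couplings for ranks up to two, provided the ions share one diameter and the quadrupolar molecules share one diameter (Theorem 2).

Section II reduces the closure to conditions on polynomials. Section III introduces the scaling matrices and proves the variational principle. Section IV treats existence, and Section V gives the thermodynamics.

### A. The electrostatic equivalent model

Species $i$ has density $\rho_i$ and radius $R_i$. The mixture is electroneutral, with packing fraction $\eta=\frac{4\pi}3\sum_i\rho_iR_i^3<1$.

A molecule in orientation $\Omega$ has multipoles of ranks $m\le L$. They are described by harmonic polynomials $Q_{im}(\mathbf k;\Omega)$ of degree $m$, so that $Q_{i0}$ is the charge and $Q_{i1}=\boldsymbol\mu\cdot\mathbf k$. Outside the cores, the pair potential is the one with transform $4\pi k^{-2}\sum_{m,n}\mathrm i^{m-n}Q_{im}Q_{i'n}$.

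Whatever the molecular symmetry, each nonzero $Q_{im}$ spans one copy of the rank $m$ representation as a function of $\Omega$. The MSA couples only these angular functions [4]. We therefore use *components* $\alpha=(i,m)$, always including $m=0$, and write $\alpha'=(i',n)$ and $R_\alpha=R_i$. The couplings are

$$q_\alpha=\big(4\pi\beta\rho_i\langle Q_{im}(\hat{\mathbf k};\Omega)^2\rangle_\Omega\big)^{1/2},$$

taken with the sign of the charge when $m=0$. With the polar axis along $\mathbf k$, a covariant matrix splits into blocks of helicity $\chi=-L,\dots,L$. Block $\chi$ contains the components with $m\ge|\chi|$.

Following Onsager and Rosenfeld–Blum [10], replace each multipole by a surface charge on its own sphere. This leaves the potential outside the cores unchanged. The projection of the surface charge on the axis is

$$w_\alpha(x)=\frac{(2m+1)!!\,q_\alpha}{2R_\alpha^{m+1}}P_m(x/R_\alpha),\qquad |x|\le R_\alpha ,$$

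where $P_m$ is a Legendre polynomial. With $\hat\varphi(k)=\int\varphi\, e^{\mathrm ikx}dx$, we have $\hat w_\alpha=q_\alpha(\mathrm ik)^m+O(k^{m+2})$. The density-weighted potential, in units of $k_BT$, is

$$U_\chi(k)=\delta_{\chi0}\,\hat w\hat w^*/k^2 .\tag{1}$$

## II. Multipole Interactions

### A. Summary of previous results

Let $h$ and $c$ be the total and direct correlation matrices, weighted by $\sqrt{\rho_i\rho_{i'}}$. Put $S=I+\hat h$ and $T=I-\hat c$. The *core* of entry $(\alpha,\alpha')$ is the ball, or in one dimension the interval, of radius $R_\alpha+R_{\alpha'}$. We call $S$ a **physical solution** if:

- (i) $S=T^{-1}$ is positive definite and bounded for $\mathbf k\ne0$, and $S-I=O(k^{-2})$ at large $k$;
- (ii) $h^{\alpha\alpha'}=-\sqrt{\rho_i\rho_{i'}}\,\delta_{m0}\delta_{n0}$ inside the cores;
- (iii) $I-T+U$ is the transform of a distribution supported in the cores.

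Uniqueness follows from a known convexity argument [9]. For two solutions, $h_1-h_2$ and $c_1-c_2$ are square integrable, and their product vanishes almost everywhere. Parseval's identity gives

$$0=\int\operatorname{tr}(S_1-S_2)(T_1-T_2)\,d^3k=-\int\big\|S_1^{1/2}(T_1-T_2)S_2^{1/2}\big\|_{\rm F}^2\,d^3k ,$$

with $\|\cdot\|_{\rm F}$ the Frobenius norm. Hence $S_1=S_2$. It follows that a physical solution is real and covariant under rotations and inversion.

Each block of a covariant matrix has an invariant expansion [4] over $l=|m-n|,|m-n|+2,\dots,m+n$, with helicity factors

$$\Phi^{mnl}_\chi=(-1)^\chi\begin{pmatrix}m&n&l\\ \chi&-\chi&0\end{pmatrix}.$$

These are orthogonal in $l$, and they span the even functions of $\chi$ on $|\chi|\le\min(m,n)$. In particular $\sum_\chi\Phi_\chi^{mml}=0$ for $l>0$. We will also use

$$\Phi_\chi^{m,n,m+n}\propto(-1)^\chi\big[(m+\chi)!\,(m-\chi)!\,(n+\chi)!\,(n-\chi)!\big]^{-1/2}.\tag{2}$$

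### B. The energy parameters

Let $g(k)$ have parity $(-1)^l$. By the Paley–Wiener theorem, $g(k)$ times a spherical harmonic of degree $l$ is the transform of a distribution supported in $r\le\sigma$ exactly when two conditions hold:

- $g$ is the one-dimensional transform of a distribution supported in $[-\sigma,\sigma]$;
- $g=O(k^l)$ at $k=0$.

The same statement holds for smooth test functions.

Define $J_\chi(p)=\frac1{2\pi}\int(S_\chi-I)e^{-\mathrm ikp}dk$. The $l$-component of $h$ vanishes in the core exactly when it annihilates all such test functions. The volume element supplies a factor $k^2$. So the condition is that the $l$-component of $J$ annihilate all test functions on the core interval whose moments of order at most $l$ vanish. Thus (ii) holds exactly when, in the cores,

$$J^{\alpha\alpha'}_\chi(p)=\pi\sqrt{\rho_i\rho_{i'}}\,\delta_{m0}\delta_{n0}\,p^2+\sum_l\Phi_\chi^{mnl}\sum_{j=l,\,l-2,\ldots\ge0}b^{\alpha\alpha'}_{lj}\,p^j .\tag{3}$$

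The $b$'s are real, and $b_{lj}^{\alpha'\alpha}=(-1)^jb_{lj}^{\alpha\alpha'}$. They are our unknowns, and they include multiples of the parameters $b_0,b_1,b_2$ of [1]. From now on $J$ denotes a polynomial family of the form (3).

Similarly, put $Y_\chi=k^2(I-T_\chi+U_\chi)$. Condition (iii) holds exactly when each $Y_\chi$ is the transform of a distribution supported in the core intervals and

$$\sum_\chi\Phi^{mnl}_\chi\,Y^{\alpha\alpha'}_\chi(k)=O(k^{l+2})\quad\text{for all }\alpha,\alpha',l.\tag{4}$$

This gives one equation for each unknown.

## III. Matrix Formulation

### A. The scaling matrix

Fix $\chi$ and omit it from the notation. Let $J$ act on $\bigoplus_\alpha L^2[-R_\alpha,R_\alpha]$ with kernel $J(x-y)$. It is self-adjoint, and its range lies in the space $\mathcal P$ of vector polynomials of degree at most $\max(2L,2)$.

On $\mathcal P$, let $D=d/dx$. Let $e_\pm\varphi$ be the vector of end values $\varphi_\alpha(\pm R_\alpha)$, and let $R=\operatorname{diag}(R_\alpha)$. Assume $1+J>0$, and put

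$$W=(1+J)^{-1},\qquad \Lambda=1-W,\qquad a=e_-\Lambda e_+^*,\qquad \gamma=(a^*a)^{1/2}.$$

The **scaling matrix** is

$$\Gamma=\begin{pmatrix}\Lambda e_+^*e_+-D&\ \Lambda e_-^*a\\ -e_+&-\gamma\end{pmatrix}.\tag{5}$$

Its entries are algebraic in the $b$'s. The associated factor of Baxter type [11] is

$$G(s)=F_+(s)(s+\gamma)-F_-(s)\,a,\qquad F_\pm(s)=e^{\pm sR}-\int e^{sx}(\Lambda e_\pm^*)(x)\,dx .\tag{6}$$

Equivalently, $F_\pm(s)^*v=e_\pm W(e^{\bar sx}v)$ for every constant vector $v$.

Say that a pair $(S,Z)$, with $S(k)>0$ and a constant matrix $Z\ge0$, *represents* $J$ if $S-I$ is integrable and

$$J(p)=Z+\frac1{2\pi}\int(S-I)e^{-\mathrm ikp}dk\quad\text{in the cores}.$$

The ring functional of the MSA [9] is

$$\mathcal F[S]=\frac1{2\pi}\int k^2\operatorname{tr}f(S)\,dk,\qquad f(x)=x-1-\ln x\ge0 .$$

**Lemma 1.** *The matrix*

$$S(k)=k^2\big[G(\mathrm ik)G(\mathrm ik)^*\big]^{-1}\tag{7}$$

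*satisfies (i). There is a $Z\ge0$ with $G(0)^*Z=0$ such that $(S,Z)$ represents $J$. Moreover,*

$$\mathcal F[S]=\tfrac13\operatorname{tr}\Gamma^3-\operatorname{tr}J''(0).\tag{8}$$

The proof adapts the Krein–de Branges extension method [12] and the large-$s$ expansion used for trace formulas [13].

*Proof. Step 1: the factor.* The operator with kernel $J'(x-y)$ is skew-adjoint. Writing $u_r=(1+J)Wu_r$ and integrating by parts gives, for smooth $u_1,u_2$,

$$\langle Wu_1,u_2'\rangle+\langle u_1',Wu_2\rangle=\big[(Wu_1)^*Wu_2\big]_{-R}^{R}.\tag{9}$$

Define $K$ by $v_1^*K(s,t)v_2=\langle e^{\bar sx}v_1,We^{\bar tx}v_2\rangle$. Then $K(s,s)>0$, and (9) gives

$$(s+\bar t)K(s,t)=F_+(s)F_+(t)^*-F_-(s)F_-(t)^* .\tag{10}$$

So $F_+$ is invertible for $\operatorname{Re}s>0$. It is also invertible on the imaginary axis. Indeed, $F_+(\mathrm ik)^*v=0$ implies $F_-(\mathrm ik)^*v=0$, and then (10) gives $K(s,\mathrm ik)v=0$ for all $s$, which forces $v=0$.

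Hence $\Theta=F_+^{-1}F_-$ is contractive in the right half-plane and unitary on the axis. Also $a(s+\gamma)^{-1}$ is a strict contraction for $\operatorname{Re}s\ge0$, $s\ne0$. Therefore $G$ is invertible there.

Integrate by parts in (6). The two terms $e^{-sR}a$ cancel, leaving

$$e^{-sR}G(s)=s+\gamma-e_+\Lambda e_+^*+O(1/s),\qquad \operatorname{Re}s\ge0 .$$

The constant term is Hermitian. Thus $GG^*=k^2+O(1)$ on the axis, and $S-I=O(k^{-2})$.

*Step 2: the representation.* Let $H^2$ be the vector Hardy space of the right half-plane, with measure $dk/2\pi$. The subspace $H^2\ominus\Theta H^2$ has reproducing kernel $(I-\Theta(s)\Theta(t)^*)/(s+\bar t)$.

By (10), the map $\varphi\mapsto F_+^{-1}\hat\varphi$ sends the functions $We^{\bar tx}v$ to such reproducing kernels. It preserves their Gram matrix in the form $\langle\varphi,(1+J)\varphi\rangle$. These functions span a dense set, so the map is an isometry into $H^2\ominus\Theta H^2$.

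For $\zeta>0$, replace $\gamma$ by $\gamma_\zeta=(a^*a+\zeta^2)^{1/2}$ in (6), obtaining $G_\zeta$. Put $\theta=-a(s+\gamma_\zeta)^{-1}$, so that $\sup\|\theta\|<1$. The function

$$\Xi=(I+\Theta\theta)^{-1}(I-\Theta\theta)$$

equals $I$ plus $\Theta$ times a bounded analytic function. Hence $\langle u,\Xi u\rangle=\|u\|^2$ for $u\in H^2\ominus\Theta H^2$.

On the axis, $I-\theta^*\theta=(k^2+\zeta^2)(k^2+\gamma_\zeta^2)^{-1}$. Taking Hermitian parts gives

$$(F_+^*)^{-1}(\operatorname{Re}\Xi)F_+^{-1}=(k^2+\zeta^2)(G_\zeta G_\zeta^*)^{-1}=:S_\zeta .$$

Thus $\langle\varphi,(1+J)\varphi\rangle=\frac1{2\pi}\int\hat\varphi^*S_\zeta\hat\varphi\,dk$, which says that $(S_\zeta,0)$ represents $J$.

Now let $\zeta\to0$. Away from $k=0$ we have $S_\zeta\to S$ locally uniformly, with a uniform bound $S_\zeta-I=O(k^{-2})$ at infinity. The integral of $S_\zeta-I$ is fixed. So a subsequence of $S_\zeta\,dk$ converges to $S\,dk$ plus an atom $2\pi Z\delta(k)$.

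Since $\operatorname{tr}G_\zeta G_\zeta^*S_\zeta$ is locally bounded, uniformly in $\zeta$, we get $G(0)^*Z=0$. Finally, $S$ is meromorphic and locally integrable, so it has no real pole and is bounded.

*Step 3: the trace formula.* Let $\Delta(s)=\det(e^{-sR}G(s)/s)$. In the closed right half-plane it is analytic and nonzero, apart from a possible zero or pole at $0$. It tends to $1$ at infinity, and $|\Delta(\mathrm ik)|^{-2}=\det S$.

Apply Poisson's formula to $\ln|\Delta|$, and use the representation of $J$. For real $s\to\infty$ this gives

$$\frac1{2\pi}\int\frac{s\operatorname{tr}f(S)}{s^2+k^2}dk+\frac{\operatorname{tr}Z}s=\ln\Delta(s)+\frac{\operatorname{tr}J(0)}s+\frac{\operatorname{tr}J''(0)}{s^3}+O(s^{-5}).\tag{11}$$

The left side is $\text{const}/s-\mathcal F[S]/s^3+o(s^{-3})$.

Up to exponentially small terms, repeated integration by parts gives

$$e^{-sR}G=s+\gamma-e_+(s+D)^{-1}\big[\Lambda e_+^*(s+\gamma)-\Lambda e_-^*a\big].$$

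In $s-\Gamma$, add $\Lambda e_+^*$ times the second block row to the first. The expression above is then the Schur complement of $s+D$. Since $D$ is nilpotent, $\Delta(s)=\det(I-\Gamma/s)$ up to exponentially small terms. Comparing coefficients of $s^{-3}$ in (11) gives (8). ∎

### B. The variational principle

For $X(k)=\sum_j X_j(\mathrm ik)^j$ and a polynomial kernel $B(p)=\sum_j B_jp^j$, define

$$\ell_X(B)=\sum_j(-1)^jj!\operatorname{tr}X_jB_j .$$

If $X$ is the transform of a distribution supported in the cores, this is the trace pairing of that distribution with $B(-p)$. For example, $\ell_{\hat w\hat w^*}(B)=\langle w,Bw\rangle$.

**Lemma 2.** *Let $(S_1,Z_1)$ and $(S_2,Z_2)$ represent polynomial kernels $J_1$ and $J_2$, with both $S$'s satisfying (i). Suppose $X=k^2(I-S_1^{-1})$ is the transform of a distribution supported in the cores, and $X(0)Z_1=0$. Then*

$$\mathcal F[S_2]-\mathcal F[S_1]\ge\ell_X(J_2-J_1)+\frac1{2\pi}\int k^2\operatorname{tr}f\big(S_1^{-1/2}S_2S_1^{-1/2}\big)dk .\tag{12}$$

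*Proof.* The difference $\operatorname{tr}f(S_2)-\operatorname{tr}f(S_1)$ equals $\operatorname{tr}f(S_1^{-1/2}S_2S_1^{-1/2})+\operatorname{tr}(I-S_1^{-1})(S_2-S_1)$. Parseval's identity gives

$$\frac1{2\pi}\int\operatorname{tr}X(S_2-S_1)\,dk+\operatorname{tr}X(0)(Z_2-Z_1)=\ell_X(J_2-J_1).$$

To justify this at the ends of the cores, use $X(\lambda k)$ and let $\lambda\uparrow1$. Dominated convergence applies because $X$ is bounded. Now use $X(0)\le0$ and $X(0)Z_1=0$. ∎

The pair of Lemma 1 can serve as $(S_1,Z_1)$, since $X=k^2-GG^*$ has the required support by (6). Therefore (7) is the unique minimizer of $\mathcal F$ among such representations of $J$.

Let $\mathcal D$ be the open convex set of parameters $b$ for which $1+J_\chi>0$ for all $\chi$. On $\mathcal D$ define

$$\mathcal A(b)=\frac1{4\pi}\langle w,J_0w\rangle+\frac1{12\pi}\sum_\chi\operatorname{tr}\Gamma_\chi^3 .\tag{13}$$

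**Theorem 1.** *For arbitrary ranks and diameters, $\mathcal A$ is convex, continuously differentiable and bounded below. A physical solution exists if and only if $\mathcal A$ attains its minimum in $\mathcal D$. At any minimizer, (7) gives the unique physical solution.*

*Proof.* By (3), $\sum_\chi\operatorname{tr}J_\chi''(0)=2\pi\sum_i\rho_i$. So (8) gives

$$4\pi\mathcal A=\langle w,J_0w\rangle+\sum_\chi\mathcal F[S_\chi]+2\pi\sum_i\rho_i .$$

This is bounded below, because $\langle w,J_0w\rangle\ge-\|w\|^2$, which is Onsager's bound.

By Lemma 2, at each point of $\mathcal D$ the function $4\pi\mathcal A$ has the supporting linear form $B\mapsto\sum_\chi\ell_{Y_\chi}(B_\chi)$. Here $Y_\chi$ is computed from (7). This form depends continuously on $b$. Hence $\mathcal A$ is convex and $C^1$, and the form is its derivative. Setting the derivatives with respect to all $b_{lj}^{\alpha\alpha'}$ equal to zero gives precisely (4).

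Suppose $b$ is a minimizer. Let $\varepsilon=\operatorname{diag}((-1)^m)$, so that $J(p)=\varepsilon J(-p)\varepsilon$. Uniqueness of the minimizing representation gives $S_\chi(k)=\varepsilon S_\chi(-k)\varepsilon$ and $Z_\chi=\varepsilon Z_\chi\varepsilon$. Also $Z_\chi$ is real, and the blocks $\pm\chi$ coincide.

The $S_\chi$ therefore assemble into a covariant matrix $S(\mathbf k)$. Its kernels in the cores are $J_\chi-Z_\chi$. These again have the form (3), since subtracting $Z$ only changes the coefficients $b_{l0}$. This proves (ii). Lemma 1 gives (i), and (4) gives (iii).

Conversely, let $S$ be a physical solution. Its kernels have the form (3), and they lie in $\mathcal D$ because $S>0$. Apply Lemma 2 with $(S_1,Z_1)=(S_\chi,0)$, and sum over $\chi$ using (4). This shows that $4\pi\mathcal A$ is everywhere at least

$$\langle w,J_0w\rangle+\sum_\chi\mathcal F[S_\chi]+2\pi\sum_i\rho_i .$$

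By the minimizing property of (7), this number is at least the value of $4\pi\mathcal A$ at the parameters of $S$. Those parameters are therefore a minimizer. ∎

## IV. The Physical Branch

The set $\mathcal D$ is unbounded, so convexity alone does not give a minimizer. The obstruction is a divergence of $S$ at $k=0$.

**Theorem 2.** *Let $\eta<1$.*

*(a) Every mixture has a physical solution for all sufficiently small $\beta$.*

*(b) Suppose $L\le2$, the charged species have one common diameter, and the quadrupolar species have one common diameter. Then a physical solution exists for every $\beta$.*

In (b), all other diameters are arbitrary, and a molecule may carry several moments. Part (b) thus covers equal-sized ions in a dipole–quadrupole solvent of any size and symmetry.

### A. Regularization

Call a vector function *mean-free* if each component has zero integral. On mean-free functions, the hard sphere term of (3) has rank one and eigenvalue $-\eta$. Adding a large multiple of the identity matrix to the $m=0$ block of the kernel therefore gives a point of $\mathcal D$.

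Write $\mathcal F=\sum_\chi\mathcal F[S_\chi]$. We use the elementary inequalities

$$x\le2f(x)+2,\qquad |x-1|\le k^2f(x)+k^{-2}\quad(|k|\ge2).\tag{14}$$

Applied to the eigenvalues of $S$, they give three facts.

- $\sum_\chi\operatorname{tr}J_\chi(0)\ge-\mathcal F-C$, for a constant $C$.
- Upper bounds on $\mathcal F$ and $\sum_\chi\operatorname{tr}J_\chi(0)$ together bound $J$.
- A bound on $\mathcal F$ alone bounds $J$ on mean-free polynomials, since $|\hat\varphi|^2\le C\min(k^2,1)$ for those of unit norm. It therefore bounds all coefficients of $J$ of degree at least $2$.

A bound on $\mathcal F$ also bounds $W$. To see this, use $\operatorname{tr}f(S)+\operatorname{tr}XS\ge\ln\det(I+X)$ with $X=\lambda\hat\varphi\hat\varphi^*/k^2$:

$$\mathcal F+\lambda\langle\varphi,(1+J)\varphi\rangle\ge\frac1{2\pi}\int k^2\ln\big(1+\lambda|\hat\varphi|^2/k^2\big)dk .$$

The right side increases to infinity with $\lambda$, uniformly on the compact unit sphere of $\mathcal P$. Hence $1+J$ has a positive lower bound depending only on the bound for $\mathcal F$.

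For $0<\delta\le\frac12$, consider

$$\mathcal A_\delta=\mathcal A+\frac\delta{4\pi}\sum_\chi\operatorname{tr}J_\chi(0).$$

By these bounds, its sublevel sets are compact in $\mathcal D$, so it has a minimizer $J^\delta$. Comparison with a fixed point of $\mathcal D$ bounds $\mathcal F$ uniformly in $\delta$.

As in Theorem 1, stationarity gives

$$T^\delta=U+\delta k^{-2}I+t^\delta(\mathbf k),$$

with $t^\delta$ entire in the vector $\mathbf k$. In particular $G^\delta(0)$ is invertible, so $Z^\delta=0$.

Choose a sequence $\delta\to0$ along which $W^\delta$ and the coefficients of $J^\delta$ of degree at least $2$ converge. Then $G^\delta$ and $t^\delta$ converge locally uniformly. Denote the limits by $W,J,G,t$. The limit $W\ge0$ may be singular, but $1+J$ is positive definite on mean-free functions.

By rotational invariance, $t_\chi(0)=\bigoplus_{m\ge|\chi|}t_m$, with matrices $t_m$ **independent of $\chi$**.

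Suppose every $t_m$ is positive definite. Then $S^\delta$ is uniformly bounded near $k=0$. By (14), $J^\delta$ stays in a compact subset of $\mathcal D$, and any limit point minimizes $\mathcal A$. The task is therefore to exclude null vectors of the $t_m$.

### B. An inequality forced by a null vector

Let $\Pi$ be the reflection $(\Pi\varphi)_\alpha(x)=(-1)^m\varphi_\alpha(-x)$. It commutes with $J$ and $W$.

**Lemma 3.** *Consider a block with $U=0$, and suppose $t(0)v=0$ for a real vector $v\ne0$ of a single rank. Then there is a nonzero mean-free real $y\in\mathcal P$, with the $\Pi$-parity of $xv$, such that $(1+J)y$ has no Legendre modes of order $N\ge2$. With $z=e_+^*e_+y+e_-^*e_-y$, it satisfies*

$$\|\varphi-z\|^2+\langle\varphi,J\varphi\rangle\ge\big[y^*y'\big]_{-R}^{R}\quad\text{for all mean-free }\varphi\in\mathcal P.\tag{15}$$

*Proof.* Here $GG^*=k^2t$, so $G(0)=0$ and $G'(0)^*v=0$.

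We first show that $Wv=0$. Since $S^\delta\ge vv^*/(v^*T^\delta v)$,

$$\langle v,W^\delta v\rangle\ge\frac1{2\pi}\int\frac{|v^*\widehat{W^\delta v}|^2}{v^*T^\delta v}\,dk .$$

The denominator converges to a function that is $O(k^2)$ at $0$. By Fatou's lemma, the limiting numerator must vanish at $k=0$. This says $\langle v,Wv\rangle=0$, so $Wv=0$.

Since $W\ge0$, there is a constant vector $u$, of the parity of $xv$, such that $y=W(xv-u)$ is mean-free. We have $y\ne0$ because the forms $\langle xv,(1+J^\delta)xv\rangle$ are bounded, which keeps $\langle xv-u,W^\delta(xv-u)\rangle$ away from zero. The assertion about modes $N\ge2$ passes to the limit, since it involves only coefficients of $J$ of degree at least $2$.

By (6), the relation $G'(0)^*v-G(0)^*u=0$ reads $\gamma e_+y=a^*e_-y$, where we used $Wv=0$. Put $z_\pm=e_\pm^*e_\pm y$. Then

$$\langle z_-,\Lambda z_+\rangle=(e_+y)^*\gamma\,e_+y\ge0 .$$

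Next, (9) with $u_2=xv-u$ gives $D^*y=W(z_+-z_-)$. Integration by parts gives $D^*y=z_+-z_--Dy$. Together these yield $\Lambda(z_+-z_-)=Dy$. Therefore

$$\langle z,\Lambda z\rangle\ge\langle z_+-z_-,\Lambda(z_+-z_-)\rangle=[y^*y']_{-R}^R .$$

Finally, $\langle z,\Lambda^\delta z\rangle$ is the minimum over $\varphi$ of $\|\varphi-z\|^2+\langle\varphi,J^\delta\varphi\rangle$. Letting $\delta\to0$ gives (15). ∎

Write $\xi_\alpha=y_\alpha(R_\alpha)$, and let $P_N$ stand for $P_N(x/R_\alpha)$. Then

$$z_\alpha=\frac{\xi_\alpha}{R_\alpha}\sum_N(2N+1)P_N,\qquad \|P_N\|^2=\frac{2R_\alpha}{2N+1},$$

where the sum runs over $N$ of the parity of $y_\alpha$. The element $\langle P_N,J^{\alpha\alpha'}P_{N'}\rangle$ vanishes when $N+N'$ exceeds the degree of $J^{\alpha\alpha'}$. In (15), we always take $\varphi$ to agree with $z$ on the mean-free modes that $J$ does not couple, so that those modes drop out.

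### C. Ions, dipoles and quadrupoles

We prove part (b). Components of equal rank and radius may be mixed by an orthogonal transformation. Use this to put all charge couplings in one component, and all quadrupole couplings in another.

By electroneutrality, the charge component is orthogonal to the vector $(\sqrt{\rho_i})$, so it has no hard sphere term. The uncoupled quadrupole components have $S=I$. There remain two independent problems, to which the preceding arguments apply separately:

- a density problem, with $m=0$ and $U=0$;
- an electric problem, with at most one charge component, any number of dipole components, and at most one quadrupole component.

In the electric problem, no condition on $t_0$ is needed. For any constant $K>0$, we have $U\ge K\hat w\hat w^*$ when $k^2\le1/K$. Taking $K$ large makes $T^\delta$ uniformly positive near $k=0$, provided $t_1,t_2>0$. These two matrices are nonnegative, because $t=T$ in the block $\chi=1$. Likewise $t_0\ge0$ in the density problem.

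**Density modes.** Suppose $t_0$ is singular in the density problem. Lemma 3 gives $y_\alpha=\xi_\alpha P_1$, and $J\le0$ on such functions. Take $\varphi_\alpha=2\xi_\alpha P_1/R_\alpha$. The left side of (15) is at most $\frac23\sum\xi_\alpha^2/R_\alpha$, while the right side is $2\sum\xi_\alpha^2/R_\alpha$. This is a contradiction.

**Dipoles.** Suppose $t_1$ is singular, and apply Lemma 3 at $\chi=1$. The dipole components of $y$ are odd and the quadrupole component is even. Counting degrees gives $y_\alpha=\xi_\alpha P_m$.

On such functions only the coefficients of $p^{m+n}$ contribute. By (2), $J_1=-\kappa J_0\kappa$ there, with $\kappa=\operatorname{diag}\sqrt{m/(m+1)}$. Positivity of $1+J_0$ therefore gives

$$\langle\varphi,J_1\varphi\rangle<\sum_\alpha\frac m{m+1}\|\varphi_\alpha\|^2\qquad(\varphi\ne0).$$

Take $\varphi_\alpha=(m+1)\xi_\alpha P_m/R_\alpha$. The left side of (15) is then strictly less than

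$$\sum_\alpha\frac{2\xi_\alpha^2}{R_\alpha}\Big[\frac{m^2+m(m+1)}{2m+1}+\delta_{m2}\Big]=\sum_\alpha\frac{\xi_\alpha^2}{R_\alpha}\,m(m+1).$$

The term $\delta_{m2}$ comes from the constant mode of $z$, and the equality holds for $m=1,2$. The last expression is the right side of (15), which is again a contradiction.

**Quadrupoles.** Suppose $t_2=0$. Then Lemma 3 applies at both $\chi=1$ and $\chi=2$. Set the quadrupole radius equal to $1$.

Write $5\nu_\chi/8$ for the coefficient of $p^4$ in the quadrupole kernel. Direct integration gives

$$\langle P_3,J_\chi P_1\rangle=-\tfrac4{21}\nu_\chi,\qquad\langle P_2,J_\chi P_2\rangle=\tfrac4{15}\nu_\chi .$$

Positivity on $P_2$ and on the span of $P_1,P_3$ gives, for every $\chi$,

$$\xi_\chi:=1+\tfrac23\nu_\chi>0,\qquad \tau_\chi:=\tfrac23+\langle P_1,J_\chi P_1\rangle-\tfrac8{63}\nu_\chi^2>0 .\tag{16}$$

Fix $\chi=1$ or $2$. Now the quadrupole component of $y$ is odd and the dipole components are even. The only mean-free modes coupled by $J$ are the quadrupole $P_1$ with itself, with the quadrupole $P_3$, and with the dipole modes $P_2$. After normalization, Lemma 3 therefore gives

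$$y_{\rm quad}=P_1+\tfrac23\nu_\chi P_3,\qquad y_\alpha=\xi_\alpha P_2,\qquad\langle P_2,J^{\alpha,\rm quad}P_1\rangle=-\tfrac25R_\alpha\xi_\alpha .$$

Here $\alpha$ runs over the dipoles, which are present only for $\chi=1$. For $\lambda>0$, choose

$$\varphi_{\rm quad}=\lambda P_1+\big(7\xi_\chi+\tfrac23\nu_\chi\lambda\big)P_3,\qquad\varphi_\alpha=5\xi_\alpha P_2/R_\alpha .$$

Each dipole contributes $-4\xi_\alpha^2(R_\alpha^{-1}+\lambda)\le0$ to the left side minus the right side of (15). The quadrupole contribution must then be nonnegative:

$$\tau_\chi\lambda^2-4\xi_\chi^2\lambda+4\xi_\chi(1-\nu_\chi)\ge0 .$$

Taking $\lambda=2\xi_\chi^2/\tau_\chi$ gives

$$\nu_\chi<1,\qquad\tau_\chi\ge\frac{\xi_\chi^3}{1-\nu_\chi}\qquad(\chi=1,2).\tag{17}$$

By (2), $(\nu_0,\nu_1,\nu_2)=(6,-4,1)\,\omega$ for some $\omega$, and (17) requires $-\frac14<\omega<1$. Also $\sum_\chi\langle P_1,J_\chi P_1\rangle=0$, because only $l\ge2$ contributes to this element. Summing (16) over the five helicities gives

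$$\tau_0+2\tau_1+2\tau_2=\tfrac{10}3-\tfrac{80}9\omega^2 .$$

With (17), this yields

$$\frac{\tau_0}2\le\frac53-\frac{40}9\omega^2-\frac{(3-8\omega)^3}{27(1+4\omega)}-\frac{(3+2\omega)^3}{27(1-\omega)}=-\frac{(8\omega^2-36\omega+3)^2}{27(1+4\omega)(1-\omega)}\le0 .$$

This contradicts (16), and part (b) follows. ∎

### D. Weak coupling

We prove part (a). At $\beta=0$ there is a physical solution $S_{HS}$. It consists of the solution of the density problem, with $S=I$ for $m\ge1$.

Suppose there is no solution along a sequence $\beta_r\to0$. By Section IV A, we can choose $\delta_r\to0$ so that the lowest eigenvalue of $t^{\delta_r}(0)$ is at most $1/r$.

Compare $\mathcal A_{\delta_r}$ at its minimizer with its value at the hard sphere kernel. Since $\|w\|\to0$, this gives $\limsup\mathcal F\le\mathcal F_{HS}$. Apply Lemma 2 with $S_1=S_{HS}$. The linear terms sum to zero by (4), so the integrals in (12) tend to zero.

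The matrices $W$ are bounded, so the factors $G$ converge along a subsequence. By Fatou's lemma, the limit satisfies $GG^*=k^2T_{HS}$. Hence $t^{\delta_r}(0)\to T_{HS}(0)$, which is positive definite because $S_{HS}$ is bounded. This contradiction proves (a). ∎

Theorem 2 makes no claim at strong coupling for octupoles, for several ionic diameters, or for several quadrupolar diameters. In those cases Theorem 1 still applies, and it reduces existence to attainment of the minimum of (13).

## V. Thermodynamics

Since the pair distribution vanishes in the cores, the energy may be computed with the shell potential (1). The mean-field term vanishes by electroneutrality. Parseval's identity then gives

$$\frac{\beta E}V=\frac12\int\frac{d^3k}{(2\pi)^3}\operatorname{tr}(S-I)U=\frac1{4\pi}\langle w,J_0w\rangle .$$

At fixed $b$, the function $\mathcal A$ is affine in $\beta$. Its infimum is therefore concave in $\beta$, with $E/V$ as a supergradient wherever the minimum is attained. Integrate from $\beta=0$ through a range where solutions exist, such as those of Theorem 2. The energy route gives

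$$\frac{\beta\,\Delta A}V=\min\mathcal A-\min\mathcal A\big|_{w=0},\qquad \Delta S=-\frac{k_BV}{12\pi}\Big[\sum_\chi\operatorname{tr}\Gamma_\chi^3-\operatorname{tr}\Gamma_{HS}^3\Big].\tag{18}$$

Here $\Gamma_{HS}$ is (5) evaluated at the hard sphere solution. This is the scaling form proposed in [1], now for all ranks and diameters.

As a check, take ions of a common diameter $\sigma$. The charge kernel is the constant $-\Gamma_s/(1+\Gamma_s\sigma)$, where $\Gamma_s$ is the usual screening parameter. Then $a=-\Gamma_s$ and $\gamma=\Gamma_s$, and the nonzero eigenvalues of (5) are $(-1\pm\mathrm i)\Gamma_s$. Their cubes sum to $4\Gamma_s^3$, so (18) gives the known value $-k_BV\Gamma_s^3/3\pi$.

### A. Chemical potentials and the Born energy

Wherever the minimum is differentiable in the densities, its derivative may be taken at fixed $b$. The densities enter only through $w$ and the first term of (3).

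Let $w^{(i)}$ be the part of $w$ that belongs to species $i$. Let $C_{ii'}$ be the $m=n=0$ entry of $I-T+U$ at $k=0$. The derivative formula in the proof of Theorem 1 gives

$$\rho_i\,\beta\Delta\mu_i=\frac1{4\pi}\langle w^{(i)},J_0w\rangle-\frac12\sum_{i'}\sqrt{\rho_i\rho_{i'}}\,\big(C_{ii'}-C_{ii'}^{HS}\big).\tag{19}$$

For ions, only electroneutral combinations are meant. Equation (19) has the form found by Høye and Stell [8], and here each term is explicit through (6) and (7). The first term is the electrostatic solvation energy of species $i$ at finite concentration. It extends the Born energy of [1] to arbitrary multipolar solvents.

## References

[1] L. Blum, *Scaling for mixtures of hard ions and dipoles in the mean spherical approximation*, arXiv:cond-mat/0111086.

[2] E. Waisman and J. L. Lebowitz, J. Chem. Phys. **56**, 3086 (1972); L. Blum, Mol. Phys. **30**, 1529 (1975).

[3] M. S. Wertheim, J. Chem. Phys. **55**, 4291 (1971).

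[4] L. Blum, J. Chem. Phys. **57**, 1862 (1972); **58**, 3295 (1973).

[5] L. Blum and D. Q. Wei, J. Chem. Phys. **87**, 555 (1987); M. F. Golovko and I. A. Protsykevich, J. Stat. Phys. **54**, 707 (1989).

[6] J.-P. Simonin, AIP Adv. **10**, 095213 (2020); J.-P. Simonin and J. S. Høye, J. Chem. Phys. **155**, 114502 (2021).

[7] S. L. Carnie, D. Y. C. Chan and G. R. Walker, Mol. Phys. **43**, 1115 (1981).

[8] J. S. Høye and G. Stell, J. Chem. Phys. **67**, 439 (1977).

[9] H. C. Andersen and D. Chandler, J. Chem. Phys. **57**, 1918 (1972); G. Pastore, Mol. Phys. **63**, 731 (1988); R. Fantoni and G. Pastore, arXiv:cond-mat/0304449.

[10] L. Onsager, J. Phys. Chem. **43**, 189 (1939); Y. Rosenfeld and L. Blum, J. Chem. Phys. **85**, 1556 (1986).

[11] R. J. Baxter, J. Chem. Phys. **52**, 4559 (1970).

[12] D. Z. Arov and H. Dym, *Bitangential Direct and Inverse Problems for Systems of Integral and Differential Equations* (Cambridge University Press, 2012).

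[13] V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971); R. Killip and B. Simon, Ann. of Math. **170**, 739 (2009).
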